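# Colored Khovanov–Rozansky homology theories at prime power roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$ and every prime power $\ell\ge N$, we put an $\ell$-nilpotent differential on $\mathfrak{gl}(N)$-homology colored by tilting modules. This categorifies the colored Reshetikhin–Turaev invariants at a $2\ell$th root of unity. The theory is functorial for all colors in the closed fundamental alcove, and for all tilting colors when $N=2$. In characteristic zero, the same construction makes $\mathfrak{gl}(N)$-homology functorial for every Young diagram.

## 1 Introduction

Khovanov [Kh1] and Beliakova–Wehrli [BW] categorified the colored Jones polynomial by cabling. For $\mathfrak{gl}(N)$, Ehrig, Tubbenhauer and Wedrich [ETW] proved functoriality for exterior powers and asked about the other irreducible colors. Gorsky and Wedrich [GW] defined finite-dimensional homology groups for all Young diagrams in characteristic zero. Actions of $\mathfrak{sl}(2)$ and of the Witt algebra are known for uncolored and exterior colored homology [QRSW1, GR].

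A categorification of the $SU(N)$ WRT invariants along the lines of [Kh2] calls for functorial theories at a root of unity, for all colors in an alcove. Qi, Robert, Sussan and Wagner [QRSW2] gave a functorial, tilting colored theory for $N=2$ at a $2p$th root of unity, with $p$ an odd prime. We extend their theorem in both the rank and the order of the root.

**Theorem.** *Let $N\ge 2$, let $\Bbbk$ be a field of characteristic $p>0$, and let $\ell\geq N$ be a power of $p$.*

1. *The $\mathfrak{gl}(N)$-complex of a framed link colored by polynomial tilting modules $T(\lambda)$ of $GL_N$ carries a differential with $\partial^\ell=0$. It categorifies the colored Reshetikhin–Turaev invariant at a primitive $2\ell$th root of unity and is functorial for framed concordances.*
2. *It is functorial for all framed cobordisms, with no scalar ambiguity, in each of the following cases:*
   - *$N$ is arbitrary and the colors satisfy $\lambda_1-\lambda_N\le p-N+1$;*
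   - *$N=2$ and the colors are arbitrary.*

*In characteristic zero, omitting the differential, the theory is functorial for all framed cobordisms, all $N$ and all $\lambda$.*

The first case of (2) includes every color of the $SU(N)$ WRT theory at level $p-N$. For $N\geq3$ and colors outside the alcove, we reduce functoriality to an algebraic condition (Definition 2.1), which we do not verify in general. No 3-manifold invariant is claimed.

The cobordism maps of [QRSW2] are cabled maps placed between idempotents. This rule fails in higher rank (Example 5.4). We show instead that any Frobenius algebra structure on a color which respects weights defines cobordism maps for knotted surfaces. We then find such structures using the Gaudin model.

Several ideas come from earlier work. Rotating webs around a cable is used in [GW]. Proving identities up to scalars and fixing the scalars in a deformation is the method of [BN, Bl, ETW]. Lemma 3.2 is an analogue of the spanning theorem of [AF], and Theorem 3.5 was suggested by [Gi, BFN]. In characteristic zero, ring structures on irreducible representations are due to Feigin–Frenkel–Rybnikov [FFR] and Hausel [Ha]. We obtain them modulo $p$ by adapting an argument of Mukhin–Tarasov–Varchenko [MTV2].

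## 2 Background

### 2.1 $\ell$-complexes

Fix one of the following graded Hopf algebras $H$, together with an algebra map $\phi\colon H\to\Bbbk[x]/(x^N)$.

- $H=\Bbbk[\partial]/(\partial^\ell)$, with $\partial$ primitive of degree 2 and $\phi(\partial)=x$.
- If $p\ge N$: the span of the divided powers $\partial^{(j)}$, $j<\ell$, with $\phi(\partial^{(j)})=x^j/j!$ for $j<N$ and $0$ otherwise.
- $H=\Bbbk$, in any characteristic.

The first two agree for $\ell=p$. If $\ell>p\ge N$, then $\partial^p$ will act by zero, and the second choice is the finer one. Our proofs cover all three.

The bounded derived category $D^b(H)$ of finite-dimensional graded modules is idempotent complete [BS]. In the first two cases, its quotient by perfect complexes is the stable category [Ri]. Since $H$ is connected, the stable category has Grothendieck ring
$$\mathbb O_\ell=\mathbb Z[q^{\pm1}]/(1+q^2+\dots+q^{2\ell-2}),$$
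and the class of a complex is its graded Euler characteristic.

### 2.2 Graded representation theory of $GL_N$

Write $\Lambda^\mu=\bigotimes_j\Lambda^{\mu_j}$. For a partition $\lambda$ with at most $N$ parts and transpose $\lambda'$, the module $\Lambda^{\lambda'}\Bbbk^N$ is the sum of $T(\lambda)$ and tilting modules of lower highest weight [Do]. We call the $T(\lambda)$ *colors*.

Set
$$R=\Bbbk[X_1,\dots,X_N],\quad Q=\operatorname{Frac}R,\quad P(x)=\prod_i(x-X_i),\quad V=R[x]/(P).$$
Give $X_i$ degree 2 and $x^i\in V$ degree $2i+1-N$. The coefficient of $x^{N-1}$ in $fg$ defines a perfect symmetric form on $V$. The basis $1,\dots,x^{N-1}$ turns a polynomial $GL_N$-module $T$ into a graded $GL(V)$-module $T_R=T\otimes R$.

The operator $x$ is diagonalizable on $V_Q$. Let $T_Q[\xi]$, for $\xi\in\mathbb N^N$, be the weight spaces of its centralizer, the torus $V_Q^\times$. An $R$-linear map $\bigotimes_i T_{i,R}\to\bigotimes_j T'_{j,R}$ is *balanced* if over $Q$ it is a sum of maps $\bigotimes_i T_{i,Q}[\xi]\to\bigotimes_jT'_{j,Q}[\xi]$.

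**Definition 2.1.** Let $-d(T)$ be the lowest degree of $T_R$. We call $T$ *Frobenius* if $T_R$ is a commutative Frobenius $R$-algebra with a homogeneous balanced product, a unit of degree $-d(T)$ and a form of degree zero.

In that case $T_Q=\prod_\xi T_Q[\xi]$ as an algebra. So the associated TQFT sends connected cobordisms to balanced maps.

### 2.3 Webs and foams

We use Robert–Wagner $\mathfrak{gl}(N)$-foams over $R$, obtained by base change from $\mathbb Z$. A *dot* is any symmetric polynomial on a facet. Edges of thickness one are *thin*. We need the following facts [RW, QR, RoW, ETW].

**(F1)** The morphism space between webs $W,W'$ is a shift of the state space of the closed web $\overline W\cup W'$. It is free, with graded rank the MOY evaluation. For a circle, theta web or tetrahedral web, the state space is the equivariant cohomology of a partial flag variety, and the undotted cone corresponds to $1$.

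**(F2)** A *state* assigns to each edge of thickness $a$ an $a$-element subset of $\{1,\dots,N\}$, compatibly with disjoint union at vertices. Over $Q$, idempotent dots split a web into its states. The morphism space between two states is a line if they agree on the boundary, and zero otherwise. An undotted foam with compatible subsets on all facets is an isomorphism. This holds in any characteristic, since a closed foam in a single state evaluates to a signed product of powers of the $X_i-X_j$.

**(F3)** A diagram $D$ of a tangled web has a complex $C(D)$, compatible with planar gluing. Crossings are invertible. Dots slide through crossings up to homotopy. Reidemeister moves and slides of vertices over or under strands give homotopy equivalences, with a shift for the first Reidemeister move. We grade thin crossings as in [QRSW2], and the others so that vertex slides have degree zero.

**(F4)** The maps of elementary cobordisms between exterior colored tangles satisfy the movie moves up to homotopy [ETW]. We use this exactly for thin tangles, and only up to $\Bbbk^\times$ otherwise. Thus regrading the thick crossings is harmless.

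Call $D$ *simple* if it is isotopic to a planar web with its ends braided. By (F3), the endomorphism complex of $C(D)$ is then equivalent to that of the web. In particular, its cohomology lies in homological degree zero.

### 2.4 Twists

In this subsection set $X_i=0$. A *green dot* on an edge of thickness $a$ makes $h\in H$ act on $C(D)$ by the dot $\phi^{\otimes a}(\Delta^{(a)}h)$, where $\Delta^{(a)}\colon H\to H^{\otimes a}$ is the iterated coproduct. This is well defined because symmetric polynomials in the ideal $(x_1^N,\dots,x_a^N)$ vanish on a facet.

Several green dots act by the convolution product, and negative multiplicities are defined by the antipode. At a vertex, a green dot on the thickest edge equals one on each of the other two edges.

As in [QRSW1], we use the *relative homotopy category*. It is obtained from bounded above complexes with $H$-action by inverting the $H$-linear maps that are homotopy equivalences after forgetting $H$. Planar gluing descends to these categories, and closed diagrams give objects of $D^b(H)$.

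**Lemma 2.2.** *Let $D,D'$ be simple diagrams with green dots. A homotopy equivalence $C(D)\to C(D')$ that commutes with each $h\in H$ up to homotopy lifts uniquely to the relative homotopy category.*

*Proof.* Let $E$ be the morphism complex. The bar resolution of $C(D)$ identifies relative morphisms with $H^0$ of the total complex $\prod_{j\geq0}\operatorname{Hom}_\Bbbk(H^{\otimes j},E)$. The cohomology of $E$ lies in degree zero. So this group is $\{f\in H^0(E): hf=fh\text{ for all }h\}$. ∎

In particular, lifting the identity gives a canonical isomorphism that moves a green dot through a crossing.

## 3 Diagrammatics of tilting modules on surfaces

### 3.1 Ladder skein modules

Fix $n\ge1$. The ladder 2-category $\mathcal L_n$ has as objects the sequences $\mu\in\{0,\dots,N\}^n$ of sum $n$, drawn as parallel upward edges. Its 1-morphisms are words in thin rungs. The rung $\mathcal E_j$ moves one unit from edge $j+1$ to edge $j$, and $\mathcal F_j$ moves it back. Its 2-morphisms are the foams generated by dots and by the image of categorified quantum $\mathfrak{sl}_n$ under the 2-functor of [QR].

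A string diagram encodes $n$ parallel sheets with a wall along each strand. Isotopic diagrams give isotopic foams, so diagrams can be drawn on any compact oriented surface $\Sigma$. Label the boundary circles by objects. Let $\operatorname{Sk}(\Sigma)$ be the $R$-span of diagrams in the interior of $\Sigma$, modulo isotopy and the relations of $\mathcal L_n$ in rectangles.

For a disc labeled $\mu$, this is the algebra $M_\mu=\operatorname{End}(1_\mu)$ of dots. Evaluating closed foams over the sphere gives $M_\mu$ a perfect form. The skein modules $\mathcal A(\nu,\mu)$ of annuli form a category $\mathcal A$ acting on the $M_\mu$. Reading an annulus $a$ from its other end gives the adjoint $a^*$.

Let $P_j(t)$ be the monic polynomial whose roots are the variables of the $j$th sheet. The coefficients of $\prod_jP_j(t)$ slide across all strands.

**Lemma 3.1.** *There are isomorphisms $M_\mu\cong\Lambda^\mu V$ that preserve the forms up to sign. For an algebraically closed field $K$ over $R$, every $\mathcal A$-stable subspace of $\bigoplus_\mu M_\mu\otimes K=\Lambda^n(K^n\otimes V_K)$ is $GL_n(V_K)$-stable.*

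*Proof.* Send a dot $f$ on a sheet of thickness $a$ to $f(x_1,\dots,x_a)\cdot(1\wedge x\wedge\dots\wedge x^{a-1})$. Up to signs depending only on thicknesses, the evaluation formulas for spheres and theta foams identify the form with the determinant form, and an annular merge with the wedge product. An annular split is its adjoint.

A rung of thickness $s$ is a summand of $\mathcal E_j^s$ or $\mathcal F_j^s$. Its closure therefore lies in $\mathcal A$, and it acts on each $M_\mu$ as a divided power of a Chevalley generator, up to sign. For $u\in V_K^\times$, the dot $\prod_i u(x_i)$ on one sheet acts as a diagonal matrix. Finally, $GL_n(K)$ and diagonal matrices generate $GL_n(V_K)$, since $V_K$ is a product of local rings and each of its elements is a sum of two units. ∎

The polynomial $\prod_jP_j(t)$ acts on the weight space $\xi$ by $\prod_i(t-X_i)^{\xi_i}$. Hence $\mathcal A$ preserves weights.

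Order the objects lexicographically. Let $\operatorname{Sk}_{\ge\nu}$ be the span of diagrams having a region labeled at least $\nu$, and define $\operatorname{Sk}_{>\nu}$ likewise.

**Lemma 3.2.** *Let $\Sigma$ be connected, with boundary labels $\mu_1,\dots,\mu_b$ and $b\geq1$. Then $\operatorname{Sk}_{\ge\nu}/\operatorname{Sk}_{>\nu}$ is spanned by the empty diagram labeled $\nu$ with collars $a_i\in\mathcal A(\nu,\mu_i)$ attached. Consequently, orientation-preserving diffeomorphisms fixing the boundary act trivially on $\operatorname{Sk}(\Sigma)$. This last statement also holds for closed connected $\Sigma$.*

*Proof.* We have $\mathcal E_i\mathcal F_j\cong\mathcal F_j\mathcal E_i$ up to identity summands. So any word $\nu\to\nu$ is a summand of a sum of words in which all the $\mathcal E$'s are applied first. Such a word is empty or passes through an object greater than $\nu$.

Choose a wedge of circles based in a region labeled $\nu$, of which $\Sigma$ is a regular neighborhood. Along each circle the diagram reads a word $\nu\to\nu$. Factor the identity of this word as above. Modulo $\operatorname{Sk}_{>\nu}$, the diagram now misses the wedge and can be pushed into collars.

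By descending induction, diagrams supported in collars span $\operatorname{Sk}(\Sigma)$, and a diffeomorphism can be isotoped to fix the collars. If $\Sigma$ is closed, first isotope the diffeomorphism to fix a disc missing the diagram, and remove that disc. ∎

### 3.2 Planar surfaces

For a fixed $\nu$, put
$$Z=M_\nu/(M_\nu)_{>\nu},\qquad G_\mu=\mathcal A(\nu,\mu)/\mathcal A(\nu,\mu)_{>\nu}.$$
Dots in the region $\nu$ make $G_\mu$ a $Z$-module. It is finitely generated, since only finitely many words with all $\mathcal E$'s first are nonzero.

If $\nu$ is a partition, say that a weight has *type* $\nu$ if it is a permutation of $\nu'\in\mathbb N^N$. Let $o_\nu$ be the number of these weights. Their multiplicity $w_{\nu\mu}$ in $M_\mu$ is the number of 0–1 matrices with row sums $\mu$ and column sums $\nu'$.

**Lemma 3.3.** *If $\nu$ is not a partition, then $Z=0$. Otherwise $Z$ is $R$-free of rank $o_\nu$, the module $G_\mu$ is $Z$-free of rank $w_{\nu\mu}$, and $a\mapsto a(1)$ identifies $G_\mu$ with $(M_\mu)_{\ge\nu}/(M_\mu)_{>\nu}$.*

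*Proof.* A bubble whose interior label is obtained from $\nu$ by $\mathcal E_j$, and which carries $s$ dots, equals $\pm\operatorname{Res}_{t=\infty}t^sP_j/P_{j+1}\,dt$ [QR]. These bubbles vanish in $Z$. Hence $Z$ is a quotient of the algebra $\widetilde Z$ classifying chains of monic divisors
$$P_n\mid\dots\mid P_1\mid P,\qquad\deg P_j=\nu_j.$$
This algebra is zero unless $\nu$ is a partition, and is then free of rank $o_\nu$.

Cutting an annular diagram along a radius presents it as a trace. Dots on sheets can be moved to the region $\nu$ at the cost of dots on walls. So $G_\mu\otimes_Z\Bbbk$ is a quotient of the weight $\mu$ part of the trace of the cyclotomic quotient of highest weight $\nu$. (That quotient kills the $\mathcal E_j1_\nu$ and the positive-degree endomorphisms of $1_\nu$.)

This trace is the local Weyl module of the divided power current algebra [BHLW, Theorem A]. Its character is that of $\bigotimes_i\Lambda^{\nu'_i}\Bbbk^n$, by [CL] in characteristic zero and [BMM] in characteristic $p$. By the graded Nakayama lemma and Lemma 3.2, we get surjections
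$$\widetilde Z^{\,w_{\nu\mu}}\to Z^{w_{\nu\mu}}\to G_\mu\to(M_\mu)_{\ge\nu}/(M_\mu)_{>\nu}.$$
Since $\sum_\nu o_\nu w_{\nu\mu}=\operatorname{rank}M_\mu$, they are all isomorphisms. The case $\mu=\nu$ gives $Z=\widetilde Z$. ∎

Thus $Z_Q$ is a product of copies of $Q$ indexed by the weights of type $\nu$. Its idempotents cut out the weight spaces of $G_{\mu,Q}$.

**Lemma 3.4.** *Define $r\colon M_\mu\to G_\mu^\vee=\operatorname{Hom}_Z(G_\mu,Z)$ by letting $r(v)(a)$ be the class of $a^*v$. After localizing at any prime of $R$ of height at most one, the image of $r$ generates $G_\mu^\vee$ over $Z$.*

*Proof.* By Nakayama's lemma, it suffices to work at a geometric point $z\colon Z\to K$ over such a prime. Over $K$, the polynomial $P$ has at most one double root, and its other roots are simple.

On $M_\nu\otimes K$, the functional $z$ is the tensor product of the projections $\Lambda^{\nu_j}V_K\to\Lambda^{\nu_j}(K[x]/(P_j))$. So $z=\langle-,v_z\rangle$, where $v_z$ spans the top exterior power of $\bigoplus_j e_j\otimes(P/P_j)V_K$. We have $z(a^*v)=\langle v,av_z\rangle$. Hence we must show that $a\mapsto av_z$ is injective on each $G_\mu\otimes_ZK$. By Lemmas 3.1 and 3.3, it is enough to prove
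$$\dim\operatorname{span}\bigl(GL_n(V_K)v_z\bigr)\ \ge\ \sum_\mu w_{\nu\mu}=\prod_i\binom n{\nu'_i}.\tag{3.1}$$

Both the group and the vector factor over the roots of $P$. A simple root contributes a vector $e_1\wedge\dots\wedge e_a$, whose orbit spans a space of dimension $\binom na$. A double root, with local ring $K[y]/(y^2)$, contributes
$$v_{a,b}=(e_1y\wedge\dots\wedge e_ay)\wedge(e_1\wedge\dots\wedge e_b),\qquad a\ge b.$$
Taken over all roots, the numbers $a$ and $b$ are the $\nu'_i$.

If $a<n$ and $b>0$, then $(1+yE_{a+1,b})v_{a,b}-v_{a,b}=\pm v_{a+1,b-1}$. So the span contains every $v_{a+j,b-j}$. Under $GL_n(K)$, this vector generates the Weyl module with columns $a+j,\,b-j$ inside $\Lambda^{a+j}\otimes\Lambda^{b-j}$. By Pieri's rule, the dimensions of these Weyl modules add up to $\binom na\binom nb$. This proves (3.1). ∎

Let $\Sigma$ be a sphere with $b\geq1$ holes. Filling in all but one hole defines
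$$\operatorname{ev}\colon\operatorname{Sk}(\Sigma)\to\operatorname{Hom}_R(M_{\mu_1}\otimes\dots\otimes M_{\mu_{b-1}},M_{\mu_b}).$$
Using the forms, we may regard any hole as an input or an output. Gluing two surfaces along one circle corresponds to composition.

**Theorem 3.5.** *The map $\operatorname{ev}$ is an isomorphism onto the module $\operatorname{Bal}$ of balanced maps.*

*Proof.* The image is balanced because $\prod_jP_j$ slides across strands. Let $\operatorname{Bal}_{\ge\nu}$ consist of the balanced maps with values in $(M_{\mu_b})_{\geq\nu}$. Then $\operatorname{ev}$ is filtered. Put $G=G_{\mu_1}\otimes_Z\dots\otimes_ZG_{\mu_b}$, a free $R$-module.

A map $f\in\operatorname{Bal}_{\ge\nu}$ induces a map $\bar f$ with values in $G_{\mu_b}$. Over $Q$, the map $r$ preserves weights. By Lemma 3.4 and a dimension count, it is an isomorphism on each weight space of type $\nu$ and zero on the others. As $f$ is balanced,
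$$\bar f=\theta(f)\circ(r\otimes\dots\otimes r)$$
for a unique $Z_Q$-multilinear map $\theta(f)$, which we view as an element of $G_Q$.

By Lemma 3.4, $\theta(f)$ is integral at every height one prime. Since $G$ is free and $R$ is normal, $\theta(f)\in G$. The kernel of $\theta$ is $\operatorname{Bal}_{>\nu}$. Together with Lemma 3.2, this gives
$$G\twoheadrightarrow\operatorname{Sk}_{\ge\nu}/\operatorname{Sk}_{>\nu}\xrightarrow{\ \operatorname{ev}\ }\operatorname{Bal}_{\ge\nu}/\operatorname{Bal}_{>\nu}\hookrightarrow G.$$
The diagram with collars $a_i$ evaluates to $(v_i)\mapsto a_b(\prod_{i<b}a_i^*v_i)$, so the composite is the identity. Hence $\operatorname{ev}$ is an isomorphism on each step of a finite filtration. ∎

Taking $b=2$, every $GL_N$-map $\Lambda^\nu\Bbbk^N\to\Lambda^\mu\Bbbk^N$ comes from a unique element of $\mathcal A$. In particular, a projection of $\Lambda^{\lambda'}\Bbbk^N$ onto $T(\lambda)$ gives an idempotent $E_\lambda\in\mathcal A(\lambda',\lambda')$.

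**Proposition 3.6.** *Suppose $T(\lambda)$ is Frobenius. For abstract oriented cobordisms $\Sigma$ with all boundary labels $\lambda'$, there are diffeomorphism-invariant elements $z_\Sigma\in\operatorname{Sk}(\Sigma)$ that are compatible with gluing and satisfy $z_{S^1\times[0,1]}=E_\lambda$.*

*Proof.* We may assume $\Sigma$ is connected. If it is planar with nonempty boundary, take the TQFT map of $T(\lambda)_R$ and compose it with the projections and inclusions defining $E_\lambda$. Let $z_\Sigma$ be the preimage of this map under $\operatorname{ev}$. In general, cut $\Sigma$ along cooriented circles into such pieces and glue their elements.

By Theorem 3.5, the result is unchanged if we erase a circle between two distinct pieces, provided the merged piece still has boundary. Coorientations therefore do not matter: add a parallel circle with the opposite coorientation and erase the first one.

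Erasing circles reduces any decomposition to one with a single piece, or to a single circle if $\Sigma$ is a sphere. Two such decompositions differ by a diffeomorphism fixing the boundary, which acts trivially by Lemma 3.2. So $z_\Sigma$ is independent of the decomposition, and compatibility with gluing follows. ∎

### 3.3 Frobenius colors

**Proposition 3.7.** *If $\operatorname{char}\Bbbk=0$, or if $\lambda_1-\lambda_N\le p-N+1$, then $T(\lambda)$ is Frobenius.*

*Proof.* After removing a power of the determinant, $\lambda$ has $k\le N-1$ nonzero parts, and we may assume $k\geq 1$. Put $n=|\lambda|$ and $d_i=\lambda_i+k-i$. Let $O=\mathbb Q$ in characteristic zero and $O=\mathbb Z_{(p)}$ otherwise. In the latter case $0<d_i<p$.

*The Bethe action.* Let $U$ be a free module with an endomorphism $x$. Then $\mathfrak{gl}_k[x]$ acts on $\operatorname{Sym}^n(O^k\otimes U)$. Its highest weight vectors of weight $\lambda$ form the Schur module $\mathbb S_\lambda U$, spanned by products of minors. This module and its embedding commute with base change, and $\mathbb S_\lambda$ preserves surjections [Fu, §8.1]. Under our hypothesis, $\mathbb S_\lambda\Bbbk^N$ is simple and equals $T(\lambda)$ [Ja, II.5.6].

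The Bethe algebra is generated by the coefficients $B_{ij}$ of the row determinant
$$\operatorname{rdet}\Bigl(\delta_{ab}\tfrac d{dt}-\sum_{s\ge0}(e_{ba}\otimes x^s)t^{-s-1}\Bigr)=\sum_{i,j}B_{ij}t^{-j}\bigl(\tfrac d{dt}\bigr)^{k-i}.$$
These have integer coefficients and commute with each other and with $\mathfrak{gl}_k$. They act on $\mathbb S_\lambda U$, naturally in $(U,x)$.

Let $\mathcal O$ be the polynomial $O$-algebra on the $n$ coefficients $f_{ij}$ of
$$f_i(t)=t^{d_i}+\sum_{\substack{1\le j\le d_i\\ d_i-j\notin\{d_1,\dots,d_k\}}}f_{ij}t^{d_i-j}.$$
Let $F_{ij}$ be the coefficients of the monic differential operator of order $k$ that annihilates $f_1,\dots,f_k$. By [MTV2, §5], the assignment $F_{ij}\mapsto B_{ij}$ makes $\mathbb S_\lambda\mathbb C[x]$ a free graded $\mathcal O_{\mathbb C}$-module of rank one. Up to sign, the coefficients of the monic Wronskian act as the elementary symmetric polynomials in $x_1,\dots,x_n$.

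The Wronskian has leading coefficient $\prod_{i<j}(d_j-d_i)$. Solving the differential equation recursively for $f_{ij}$ requires dividing only by $\prod_s(d_i-j-d_s)$. Both numbers are units of $O$. So the $F_{ij}$ lie in $\mathcal O$ and generate it. Hence $\mathcal O_\Bbbk$ acts on $\mathbb S_\lambda\Bbbk[x]$ through the Bethe algebra, extending the action of $A=\Bbbk[x_1,\dots,x_n]^{S_n}$.

*Cyclicity.* The module $\mathbb S_\lambda\Bbbk[x]$ lies in $\bigotimes_i\operatorname{Sym}^{\lambda_i}\Bbbk[x]$. The latter is a summand of $\Bbbk[x_1,\dots,x_n]$, because each $\lambda_i!$ is invertible. So a nonzero vector $v$ of lowest degree has zero annihilator in $A$, and $A$ embeds in $\mathcal O_\Bbbk$.

Both rings are domains of transcendence degree $n$, so every nonzero ideal of $\mathcal O_\Bbbk$ meets $A$ nontrivially. Thus $v$ has zero annihilator in $\mathcal O_\Bbbk$. The Hilbert series are the same as over $\mathbb C$, so $v$ generates the module.

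Now apply $\mathbb S_\lambda$ to the surjection $R[x]\to V$. We find that $T(\lambda)_R$ is cyclic over the commutative $R$-algebra generated by the $B_{ij}$. So $(Bv)(B'v)=BB'v$ defines a commutative, associative product with unit $v$. By naturality, the Bethe algebra commutes with $V_Q^\times$. Each weight space is therefore an ideal, and the product is balanced.

*The form.* Work first over $O[X_1,\dots,X_N]$. The form on $V$ induces one on $\operatorname{Sym}^n(O^k\otimes V)$. At distinct complex values of the $X_i$, this space is an orthogonal sum of tensor products of evaluation modules, each carrying a multiple of its tensor Shapovalov form. The $B_{ij}$ are self-adjoint for these forms [MTV1, Theorem 9.1], hence for ours.

On $\mathbb S_\lambda V$, our form is $(a,gb)_0$. Here $(\,,)_0$ is a contravariant form on $\mathbb S_\lambda O^N$, and $g$ is the invertible Gram matrix of $V$. Rescale $(\,,)_0$ so that it is nonzero over $\Bbbk$. It is then nondegenerate, since $T(\lambda)$ is simple. We obtain a perfect form for which all multiplication operators are self-adjoint. ∎

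**Proposition 3.8.** *A color whose weight multiplicities are at most two is Frobenius. For $N=2$, every color is Frobenius.*

*Proof.* Restrict the standard contravariant form of $\Lambda^{\lambda'}\Bbbk^N$ to $T=T(\lambda)$. Since $T$ is contravariantly self-dual, this gives an endomorphism of $T$ that is nonzero on the highest weight line. It is invertible because $T$ is indecomposable. So there is a $GL_N$-equivariant orthogonal projection $\pi\colon M_{\lambda'}\to T_R$.

The unit of $M_{\lambda'}$ is an extremal weight vector for the diagonal torus of $GL_N$, so it lies in $T_R$. The product $a*b=\pi(ab)$ is commutative, unital and balanced, and $\langle a*b,c\rangle=\langle ab,c\rangle$ is symmetric. If the multiplicities are at most two, then each $T_Q[\xi]$ is spanned by its unit and one other element. Commutativity then implies associativity.

Now let $N=2$. By Proposition 3.7 and extension of scalars, we may take $\Bbbk=\mathbb F_p$. Frobenius modules are closed under tensor products. They are also closed under the Frobenius twist: raise all structure constants to the $p$th power, which replaces each weight $\xi$ by $p\xi$.

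For $m\le2p-2$, the module $T(m)=T(m,0)$ has at most two Weyl factors, so it is Frobenius. Every other color is obtained from these by determinant twists and Donkin's formula [Do]
$$T(p-1+a+pb)\cong T(p-1+a)\otimes T(b)^{\mathrm{Fr}},\qquad 0\le a\le p-1.\qquad∎$$

## 4 Cabled link homology at a root of unity

### 4.1 Ribbon diagrams

Take a blackboard framed oriented tangle diagram, and give each component a total thickness $n$. Insert *coupons*, that is, upward webs of that total thickness. Between coupons, replace the component by the matching parallel strands. We call the result a *ribbon diagram*. Every coupon is a concatenation of *elementary* coupons, which have one vertex.

A *basic foam* between coupons is either a dot or a disjoint union of undotted cones on circles, theta webs and tetrahedral webs. These include zips, digon cups and caps, associators and exchanges of distant vertices. All generators of $\mathcal L_n$ are composites of basic foams.

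We use two kinds of local moves.

- *Planar moves* are isotopies of the plane, basic foams, and births, deaths and saddles of coupon-free ribbons. Each acts by its foam.
- *Spatial moves* are slides of an elementary coupon through a crossing, and three moves of coupon-free ribbons: Reidemeister II, Reidemeister III, and the creation or cancellation of two adjacent curls of opposite signs.

A spatial move relates simple diagrams whose degree zero endomorphisms are scalars, by (F1). Its homotopy equivalence is thus unique up to $\Bbbk^\times$. We now fix these scalars.

In a ribbon, consider an edge of thickness $a$ with total thickness $s$ to its left. Assign it the subset $\{s+1,\dots,s+a\}$ modulo $N$. This defines the *standard state*, and a summand $C(D)_{\rm st}$ of $C(D)_Q$. Let $D^{\rm thin}$ be obtained by deleting the coupons and replacing each ribbon by $n$ thin strands.

Let $Y_\mu$ be a coupon merging $n$ thin strands into $\mu$, and let $\overline Y_\mu$ be its reverse. By (F2) and (F3), we can fix the following in the standard state:

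- isomorphisms $1_\mu\to Y_\mu\overline Y_\mu$ and $\overline Y_\mu Y_\mu\to1$ satisfying the triangle identities;
- an isomorphism $\overline Y_\nu WY_\mu\to1$ for each elementary coupon $W\colon\mu\to\nu$;
- an equivalence from each ribbon crossing, with $Y$ or $\overline Y$ attached at its four ends, to the thin ribbon crossing.

Insert $Y_\mu\overline Y_\mu$ at least once in each segment between coupons and crossings, and on each bare circle. Then apply the remaining maps. This gives an equivalence
$$\Theta_D\colon C(D)_{\rm st}\to C(D^{\rm thin})_{\rm st},$$
where for a tangle we first attach $Y$ or $\overline Y$ at the ends. By the triangle identities, $\Theta_D$ is independent of the number of insertions and compatible with gluing.

For an undotted move $\sigma\colon D\to D'$, let $\sigma^{\rm thin}$ be the map of the thin cable from (F4). It is the identity for slides and basic foams. By (F2),
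$$\Theta_{D'}\,\sigma_{\rm st}\,\Theta_D^{-1}=u(\sigma)\,\sigma^{\rm thin}_{\rm st}\quad\text{for some }u(\sigma)\in Q^\times.\tag{4.1}$$
Taking lexicographic leading coefficients defines a homomorphism $\rho\colon Q^\times\to\Bbbk^\times$ that is the identity on $\Bbbk^\times$. **We normalize every spatial move by $\rho(u(\sigma))=1$.**

Planar moves are not rescaled. For the birth of a ribbon labeled $\mu$, the scalar $u=\delta_\mu$ is computed by a bubble labeled $\mu$ in an oriented disc of thin sheets. So it is the same for both orientations of the circle. Cancelling critical points shows that $u=\delta_\mu^{-1}$ for saddles and $u=\delta_\mu$ for deaths.

**Lemma 4.1.** *The following hold up to homotopy over $R$.*

*(a) Opposite slides are inverse to each other.*

*(b) Basic foams commute with slides.*

*(c) Slides through one crossing along its two different ribbons commute.*

*(d) Sliding a coupon along a strand across the disc of a Reidemeister or curl move commutes with that move.*

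*Proof.* Slides commute with dots, since each edge of an elementary coupon reaches the boundary of the local picture by passing through crossings.

In each remaining case, the two sides are nonzero elements of a one-dimensional $\Bbbk$-space. For (a), (c) and (d), they are equivalences between simple diagrams whose underlying webs consist of arcs and at most two disjoint vertices. For (b), removing the invertible crossing places them in the lowest degree of a tensor product of the state spaces listed in (F1).

So the two sides differ by some $s\in\Bbbk^\times$. They have the same thin map and contain the same planar moves. Applying $\rho$ to (4.1) gives $s=\rho(s)=1$. ∎

### 4.2 Functoriality

Let $D$ be a diagram of a framed link whose components are labeled by objects of ladder 2-categories. At a crossing of sign $\varepsilon$ whose lower ribbon has total thickness $n$, put a green dot of multiplicity $-\varepsilon n$ on every strand of the upper ribbon. Place these dots on the side of the crossing where the push-off of the lower component lies. Denote the resulting object of $D^b(H)$ by $C^\partial(D)$.

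**Theorem 4.2.** *Let $\Sigma\subset\mathbb R^3\times[0,1]$ be a framed oriented cobordism from $D_0$ to $D_1$, with a total thickness on each component. Each $\Gamma\in\operatorname{Sk}(\Sigma)$ induces a morphism $C^\partial(D_0)\to C^\partial(D_1)$. This morphism is linear in $\Gamma$, invariant under framed isotopy of $\Sigma$ relative to the boundary, and compatible with identities and composition.*

*Proof.* **Step 1: a fixed movie, over $R$.** After an isotopy, $\Sigma$ has a blackboard framed movie made of our coupon-free moves (compare [BW]). Indeed, take a generic movie. Away from its Reidemeister I points, the given framing and the blackboard framing differ by a map to $S^1$. A regular fiber of this map is a 1-manifold ending at those points. Insert a small curl along this fiber. Curls are then created and cancelled in opposite pairs, and they pass crossings by Reidemeister II and III moves.

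On $\Sigma$, the Reidemeister, curl and Morse moves occupy small discs, which we call *blocks*. Outside the blocks, each crossing traces two arcs. Put $\Gamma$ in general position and off the blocks. Its level sets give coupons, so we obtain a sequence of moves of ribbon diagrams. Compose their maps.

Relations of $\mathcal L_n$ can be applied in small rectangles away from arcs and blocks, where they are relations between foams. Isotopies of $\Gamma$ away from the arcs, including those across Morse blocks, are isotopies of foams. Distant events commute. A generic isotopy of $\Gamma$ has four other kinds of events:

- a strand becomes tangent to an arc;
- a vertex, dot or critical point of $\Gamma$ passes an arc;
- two strands meet the two arcs of one crossing at the same time;
- a strand passes over a Reidemeister or curl block.

These are (a)–(d) of Lemma 4.1. So the map is well defined on $\operatorname{Sk}(\Sigma)$.

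**Step 2: independence of the movie.** By Lemma 3.2, we may push $\Gamma$ into collars, apart from dots on closed components. It therefore suffices to treat a diagram with a constant label $\nu_j$ on each component $\Sigma_j$, possibly with dots.

The map of a movie $\mathsf m$ is then a multiple of the map in (F4) for the exterior colored cable of $\Sigma$. So the maps of two movies $\mathsf m,\mathsf m'$ of isotopic cobordisms differ by a scalar $s\in\Bbbk^\times$ that does not depend on the dots.

Extend scalars to $Q$ and use the idempotents of the standard state as dots. By (4.1), the map of $\mathsf m$ becomes $u(\mathsf m)$ times the standard component of the thin cable map, where
$$\rho(u(\mathsf m))=\prod_j\rho(\delta_{\nu_j})^{\chi(\Sigma_j)}.$$
That component is nonzero by (F2), and it is the same for both movies by (F4). Hence $s=u(\mathsf m)/u(\mathsf m')$, and $s=\rho(s)=1$.

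**Step 3: the action of $H$.** Set $X_i=0$. Let $n_j$ be the total thickness of $\Sigma_j$. Let $U_j$ be the 3-chain swept out by moving the push-off of $\Sigma_j$ to infinity, upward along the direction of projection. Put
$$\gamma=-\sum_jn_j\,(\Sigma\pitchfork U_j).$$
The push-offs miss $\Sigma$. So, with the appropriate orientation, $\gamma$ is a 1-chain from the green dots of $D_0$ to those of $D_1$. For the same reason, a framed isotopy changes $\gamma$ only by a boundary. The chain is additive under composition.

Put $\gamma$ in general position and off the blocks, and let the green dots travel along it. Passing a coupon or creating two opposite green dots does not change the action. For passing a crossing, use Lemma 2.2. All other moves, and the homotopies between them, occur in discs without green dots and are therefore $H$-linear.

Moving $\gamma$ gives new events, in which green dots take the place of coupons in the list of Step 1. Those that involve no crossing are strict identities. Each of the others compares two equivalences between simple diagrams that agree after forgetting $H$. They agree by the uniqueness in Lemma 2.2. Since multiplicities on an edge add, the resulting morphism depends only on the skein class of $\Gamma$ and on $\gamma$ modulo boundaries.

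The same reasoning applies to green dots on the individual strands of the cables in Step 2, including at Reidemeister I moves. We can therefore push their paths off the support of each movie move. The two $H$-linear morphisms then differ by the same scalar $s=1$.

Compatibility with identities and composition holds by construction. ∎

## 5 Colored link homology at a root of unity

### 5.1 Tilting idempotents

Let $L$ be a framed oriented link with colors $T(\lambda^1),\dots,T(\lambda^c)$. Label the components of a diagram $D$ by the transposed partitions. Draw the idempotents $E_{\lambda^i}$ on $L\times[0,1]$. By Theorem 4.2, they give an idempotent of $C^\partial(D)$.

**Definition 5.1.** The *colored complex* $\mathrm{TKR}^\partial(L)\in D^b(H)$ is the image of this idempotent.

**Theorem 5.2.** *The colored complex is functorial for framed concordances, and in particular is a framed link invariant. Its graded Euler characteristic is the Reshetikhin–Turaev invariant colored by the characters of the $T(\lambda^i)$. For $H\ne\Bbbk$, its class in the stable category is the image of this invariant in $\mathbb O_\ell$.*

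*Proof.* On an annulus, $E_\lambda$ can be isotoped from one end to the other. So the first claim follows from Theorem 4.2.

By Theorems 3.5 and 4.2, the complex is an additive functor of the tilting module on each component. For the modules $\Lambda^\mu\Bbbk^N$, its Euler characteristic is the MOY state sum of the cable, which is the Reshetikhin–Turaev invariant. These modules span the split Grothendieck group of polynomial tilting modules, by the triangularity recalled in §2.2. The last claim follows from §2.1. ∎

### 5.2 Functoriality

**Theorem 5.3.** *The colored complex extends to a functor on framed oriented cobordisms with Frobenius colors, taken up to isotopy. Its values are homogeneous morphisms in $D^b(H)$, and hence in the stable category. A cobordism with components $\Sigma_j$ colored by $T_j$ has $q$-degree $-\sum_jd(T_j)\chi(\Sigma_j)$.*

*Proof.* Draw the element $z_{\Sigma_j}$ of Proposition 3.6 on each component and apply Theorem 4.2. These elements absorb $E_\lambda$ at every boundary circle, so the morphism restricts to the colored complexes. Isotopy invariance and compatibility with identities and composition follow from the same two results. Spatial moves have degree zero, so the degree is that of the TQFT map. ∎

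Theorems 5.2 and 5.3, together with Propositions 3.7 and 3.8, prove the theorem of the introduction.

### 5.3 Examples

**Example 5.4.** Let $N=4$ and $p\ne2$, and take the color $(2,1,1)$. At $X_i=0$, the cabled unknot has homology $\Bbbk[x,y]/(x^4,y^4)$. With a suitable sign for $y$, the determinant summand is spanned by $\delta=\sum_ix^iy^{3-i}$. The projection away from it is $\pi(a)=a-\frac14\epsilon(a\delta)\delta$, where $\epsilon$ is the coefficient of $x^3y^3$.

Placing the cabled saddle between idempotents gives the product $a*b=\pi(ab)$. But
$$(x*x^2)*x^2=-\tfrac14(x^2y^3+x^3y^2)\ne0=x*(x^2*x^2).$$
So under that rule, two distant saddles do not commute.

**Example 5.5.** Take $H=\Bbbk[\partial]/(\partial^\ell)$. Up to shift, the $f$-framed unknot colored by $\Lambda^a\Bbbk^N$ has complex $H^*(\mathrm{Gr}(a,N);\Bbbk)$. The differential $\partial$ acts as multiplication by $-fa(x_1+\dots+x_a)$. For $a=f=1$, this is the module $\Bbbk[\partial]/(\partial^N)$.

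**Remark 5.6.** Let $N=2$ and $\ell=p>2$. The derivation $\partial_{1/2}$ of [QRSW2] kills every foam, since $x_1+x_2=0$ next to a double facet. It therefore acts through green dots of multiplicity $-\varepsilon/2$ on both strands at each crossing. The total multiplicity on each component agrees with ours, so the complexes of parallel cables are isomorphic by Lemma 2.2. Our theory thus specializes to the parallel cable form of theirs.

For colors at most $2p-2$ and orthogonal idempotents, our elementary maps are the cabled maps placed between idempotents, by Theorem 3.5 and the proof of Proposition 3.8. For larger colors we use the product given by Donkin's formula, and we do not compare the two rules.
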